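\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pk}{\mathcal{P}^k}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{Def}{Definition}

\title{Manifold Reconstruction from Samples Sparser than the Reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard guarantees for reconstructing a submanifold $M\subset\R^D$ require a sample that is dense at the scale of its reach $\tau$. We show that for random samples of a $d$-dimensional manifold with controlled $\mathcal C^k$ parametrizations, a mesh of order $\tau^{1/k}$ is enough. If $M$ has volume $V$, the required sample size drops from $V\tau^{-d}$ to $V\tau^{-d/k}$, times a logarithm, and we prove a matching lower bound. Our estimator is a smooth submanifold, ambient isotopic to $M$, whose equations are computed in polynomial time. It attains the minimax rates for the support, tangent spaces, curvature and geodesic distances, with constants that depend neither on $\tau$ nor on $D$. We also find the rates below the threshold, down to self-intersecting manifolds. Those for the support and for tangent spaces at a random point are unchanged. That for curvature deteriorates exactly when $k>4$.
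\end{abstract}

\section{Introduction}

Geometric inference seeks to recover a $d$-dimensional submanifold $M\subset\R^D$, with its topology and its differential structure, from a sample $X_1,\dots,X_n$. Most of its guarantees involve the reach $\tau$ of $M$ \cite{Fed}, the largest distance within which every point has a unique nearest neighbor on $M$. They take effect once the mesh of the sample is a small fraction of $\tau$. For a nearly uniform sample on a manifold of volume $V$, this means
\begin{equation}\label{eq:nsw}
n\gtrsim V\tau^{-d}\log(V\tau^{-d}),
\end{equation}
which is the bound of Niyogi, Smale and Weinberger \cite{NSW} for homology inference. The same condition underlies Delaunay-based reconstruction \cite{BG,AL18}, minimax support estimation \cite{GPVW,KZ}, manifold fitting \cite{FILN} and metric learning \cite{ABL}.

In this regime, Aamari and Levrard \cite{AL} proved that a $\mathcal C^k$ manifold, its tangent spaces and its second fundamental form are estimated at the minimax rates $n^{-k/d}$, $n^{-(k-1)/d}$ and $n^{-(k-2)/d}$, up to logarithms. They showed that the last two objects cannot be estimated at a prescribed point if the reach may be arbitrarily small. Their support estimator is a union of overlapping patches, and they asked whether the same accuracy can be combined with exact recovery of the topology.

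A small reach has two possible causes. The manifold may be sharply curved, in which case the order $\tau^{-d}$ cannot be avoided \cite{BRSSW}. Alternatively, it may be gently curved while distant parts of it come close, as in a tightly wound roll or a coiled curve. This second situation produces the short circuits that defeat methods based on neighborhood graphs \cite{BS}. We ask how many points it really requires.

Several works go beyond \eqref{eq:nsw} for particular tasks, all with smoothness $k=2$. Arias-Castro, Chen and Lerman \cite{ACL} cluster a fixed number of surfaces, each with reach bounded below, when their separation is nearly as small as $(\log n/n)^{2/d}$. The idea that local fits can tell apart surfaces closer than the mesh appears there. Greengard and Stucchio \cite{GS} reconstruct planar curves from a mesh of order $\sqrt\tau$ when tangents are observed too. Aamari and Berenfeld \cite{AB} estimate immersed $\mathcal C^2$ manifolds at the Hausdorff rate $(\log n/n)^{2/d}$ with no reach condition, together with nearby tangent directions. They point out that topology and geodesic distances cannot be estimated in their model.

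\subsection{Overview of the Main Results}

We separate local regularity from reach (Section \ref{sec:model}). Lengths are measured in a unit in which $M$ is locally a graph with derivatives bounded by $1$ up to order $k$, and the reach $\tau$ may be arbitrarily small in that unit. The sample size needed to reconstruct $M$ is then
\[
\textit{(Theorems \ref{thm:main} and \ref{thm:threshold})}\qquad\qquad n\asymp V\tau^{-d/k}\log(V/\tau).
\]
Above this threshold, we build a smooth manifold $\hat M$ that is ambient isotopic to $M$. With $h\asymp(V\log n/n)^{1/d}$, its errors are
\[
\textit{(Theorem \ref{thm:main})}\qquad
\underbrace{h^k}_{\text{support, metric}},\qquad
\underbrace{h^{k-1}}_{\text{tangent spaces}},\qquad
\underbrace{h^{k-2}}_{\text{curvature}},
\]
uniformly over $M$. Thus the reach only has to exceed the final error $h^k$, and it does not enter the constants. A ball of radius $h$ may meet any number of sheets of $M$, and almost all the nearest neighbors of a sample point may lie on other sheets. The case of a fixed $\tau$ answers the question of \cite{AL} on topology.

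Below the threshold, no estimator can sort the sample into connected components or, in $\R^{2d+1}$, find the isotopy class of $M$. Local quantities can still be estimated. For fixed $V$ and any $0\le\tau\lesssim n^{-k/d}$, the minimax rates for the support, and for the tangent space and curvature at $X_1$, are
\[
\textit{(Theorems \ref{thm:haus}, \ref{thm:noreach} and \ref{thm:elbow})}\qquad
n^{-\frac kd},\qquad n^{-\frac{k-1}d},\qquad n^{-\frac1d\min(k-2,\,k/2)},
\]
up to logarithms. For $k>4$, the curvature rate therefore jumps by a power of $n$ as the reach crosses the threshold.

The central step is Proposition \ref{prop:ghost}: a polynomial patch that captures as much mass as a true piece of $M$ must follow a single sheet, however many sheets are nearby. The estimator combines two known devices. Patches are chosen by consensus, as in RANSAC \cite{FB} and in the detection of filaments \cite{ADH}. They are glued by the zero-set construction of \cite{FMN,FILN}, here with weights that are very thin in the normal directions.

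\section{$\mathcal C^k$ Models with Small Reach}\label{sec:model}

\subsection{Notation}

We fix integers $d\ge1$, $k\ge2$ and $D>d$. Euclidean and operator norms are written $\norm\cdot$, and $d^jF$ is the $j$th differential of $F$. For a linear subspace $T$, the orthogonal projections onto $T$ and $T^\perp$ are $\pi_T$ and $\pi_T^\perp$, and $\B_T(s)$ is the closed ball of $T$ with center $0$ and radius $s$. For subspaces of equal dimension, $\angle(T,T')=\norm{\pi_T-\pi_{T'}}=\norm{\pi_{T'}^\perp\pi_T}$. The Hausdorff distance is $d_H$.

Manifolds are compact and without boundary, and may be disconnected. The geodesic distance $d_M$ is infinite between components, and $\B_M(p,s)$ is a geodesic ball. The nearest-point projection onto $M$ is $\pi_M$. The second fundamental form $II^M_p$ is extended to $\R^D\times\R^D$ by first projecting onto $T_pM$. We fix a $\mathcal C^\infty$ function $\phi:\R_+\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. No constant in this paper depends on $D$.

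\subsection{Local Regularity and Reach}

For an immersed manifold, volumes, geodesic distances and tangent spaces refer to the abstract manifold. Its points are identified with their images in Euclidean formulas.

\begin{Def}
A $d$-dimensional manifold $M$ immersed in $\R^D$ is \emph{$k$-regular} if every $p\in M$ has a neighborhood $\Gamma_p$ that the immersion maps diffeomorphically onto the image of
\[
\Psi_p(v)=p+v+F_p(v),\qquad v\in\B_{T_pM}(1),
\]
where $F_p$ is a $\mathcal C^k$ map with values in $T_pM^\perp$, $F_p(0)=0$, $d_0F_p=0$, and $\norm{d^jF_p}\le1$ for $2\le j\le k$. We call $\Gamma_p$ the \emph{sheet} at $p$.
\end{Def}

The value $1$ only fixes the unit of length. By the inverse function theorem, the manifolds of the class $\mathcal C^k_{\tau_{min},\mathbf L}$ of \cite{AL}, $k\ge3$, become $k$-regular after a dilation that depends on $d$, $k$ and $\mathbf L$, but not on $\tau_{min}$. The sheet $\Gamma_p$ is the zero set of
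\[
W_p(x)=x-\Psi_p\bigl(\pi_{T_pM}(x-p)\bigr),
\]
which is defined and $2$-Lipschitz on the cylinder $\norm{\pi_{T_pM}(x-p)}\le1$. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:geom}
Let $M$ be $k$-regular.
\begin{enumerate}
\item[(i)] For $s<1$, $\Psi_p(\B_{T_pM}(s/2))\subset\B_M(p,s)\subset\Psi_p(\B_{T_pM}(s))$. Hence $\vol\B_M(p,s)\asymp s^d$, and $C_d\vol(M)s^{-d}$ geodesic balls of radius $s$ cover $M$.
\item[(ii)] If $\norm{p-q}\ge\beta>0$ whenever $d_M(p,q)\ge1$, then $M$ is embedded and has reach at least $\min(1,\beta/2)$.
\item[(iii)] Let $M$ be embedded with reach at least $\tau\le1$. A path of length $\ell$ that stays within $\tau/2$ of $M$ is sent by $\pi_M$ to a path of length at most $2\ell$. A Euclidean ball of radius $s\le\tau/8$ contains at most $C_ds^d$ of the volume of $M$.
\end{enumerate}
\end{lem}

\begin{Def}
Let $0\le\tau\le1/4$, $V\ge2$ and $\rho\ge1$. The model $\Pk(\tau,V,\rho)$ consists of the laws of random points $Y$ of a $k$-regular manifold $M$ whose density $f$ with respect to the volume satisfies
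\[
1/V\le f\le\rho/V.
\]
If $\tau>0$, we require $M$ to be embedded with reach at least $\tau$. If $\tau=0$, it may be any $k$-regular immersed manifold. We observe $X_i=Y_i+Z_i$, $1\le i\le n$, where the pairs $(Y_i,Z_i)$ are i.i.d.\ and $\norm{Z_i}\le\sigma$.
\end{Def}

Note that $V/\rho\le\vol(M)\le V$. The noise need not be centered, normal to $M$, or independent of $Y_i$.

\subsection{Necessity of Random Sampling}

The improvement over \eqref{eq:nsw} is false for arbitrary dense samples. Consider a product of $d+1$ circles of large fixed radius, with angular coordinates $\vartheta_1,\dots,\vartheta_{d+1}$, and its submanifolds
\[
M=\{N\vartheta_1\in2\pi\mathbb Z\},\qquad M'=\{(N+1)\vartheta_2\in2\pi\mathbb Z\}.
\]
Both are $k$-regular with reach of order $1/N$, and $M\cap M'$ is $O(1/N)$-dense in each of them. Yet they have $N$ and $N+1$ components. Hence a guarantee that relies only on the mesh, and holds for all volumes, needs a mesh of order $\tau$. Random samples do better because they do not line up across sheets.

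\section{Main Results}

The estimator uses a bandwidth $h$, the tolerance $\eps=h^k$, and two constants $A_0$ and $A$ chosen in the proofs. It does not use $\tau$. Let $r=\binom{d+k-1}{d}$ be the dimension of the space of polynomials of degree less than $k$ in $d$ variables.

\medskip\noindent\emph{Interpolation.}
Given distinct indices $i=i_1,i_2,\dots,i_r$, let $T$ be the span of the vectors $X_{i_s}-X_i$, $2\le s\le d+1$. Let $P:T\to T^\perp$ be a polynomial of degree less than $k$ such that
\[
P\bigl(\pi_T(X_{i_s}-X_i)\bigr)=\pi_T^\perp(X_{i_s}-X_i),\qquad1\le s\le r.
\]
We keep the tuple if $\dim T=d$, if $P$ exists and is unique, and if $\norm{d_0P}\le A_0h$ and $\norm{d_0^jP}\le A_0$ for $2\le j<k$. (Hilbert--Schmidt norms may be used here.) We then call
\[
\Theta(w)=X_i+w+P(w),\qquad w\in T,
\]
a \emph{patch anchored at $X_i$}, and we set $W_\Theta(x)=x-\Theta(\pi_T(x-X_i))$.

\medskip\noindent\emph{Selection.}
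The \emph{score} of $\Theta$ is the number of sample points in its \emph{tube}
\[
\{x\in\R^D:\ \norm{x-X_i}\le h,\ \norm{W_\Theta(x)}\le A_0\eps\}.
\]
Let $\Theta_i$ be a patch of maximal score among those anchored at $X_i$, or an arbitrary flat one if there is none. Write $T_i$ for its domain and $W_i=W_{\Theta_i}$.

\medskip\noindent\emph{Gluing.}
Define the weights and the open set
\[
\phi_i(x)=\phi\Bigl(\frac{\norm{x-X_i}}h\Bigr)\phi\Bigl(\frac{\norm{W_i(x)}}{A^2\eps}\Bigr),
\qquad
\Omega=\bigcup_{i=1}^n\Bigl\{x:\norm{x-X_i}<\frac h4,\ \norm{W_i(x)}<A\eps\Bigr\}.
\]
Wherever $\sum_j\phi_j>0$, and in particular on $\Omega$, let $\chi_i=\phi_i/\sum_j\phi_j$. Let $\Pi(x)$ be the spectral projector of $\sum_i\chi_i(x)\pi_{T_i}^\perp$ associated with the eigenvalues larger than $1/2$. The estimator is
\[
\hat M=\Bigl\{x\in\Omega:\ \Pi(x)\sum_{i=1}^n\chi_i(x)W_i(x)=0\Bigr\}.
\]
The patches are found in $O(n^{r+1}D)$ arithmetic operations, by solving linear systems and counting points. The equations of $\hat M$ can then be evaluated in time polynomial in $n$ and $D$.

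\subsection{Reconstruction}

\begin{thm}\label{thm:main}
There are constants $C_0,C_1,c_1>0$, depending only on $d$, $k$ and $\rho$, with the following property. Let the law of $Y$ belong to $\Pk(\tau,V,\rho)$ with $\tau>0$, let $0<\delta\le1/2$, and assume that
\begin{equation}\label{eq:h}
h^d\ge C_0\frac{V\log(n/\delta)}n,\qquad\sigma\le h^k\le c_1\tau.
\end{equation}
Then, with probability at least $1-\delta$, $\hat M$ is a compact $\mathcal C^\infty$ submanifold without boundary that is ambient isotopic to $M$. The projection $\pi_M$ restricts to a diffeomorphism from $\hat M$ to $M$, whose inverse $\Phi$ satisfies, for all $p,q\in M$,
\[
\norm{\Phi(p)-p}\le C_1h^k,\qquad
\angle\bigl(T_{\Phi(p)}\hat M,T_pM\bigr)\le C_1h^{k-1},\qquad
\bigl\Vert II^{\hat M}_{\Phi(p)}-II^M_p\bigr\Vert\le C_1h^{k-2},
\]
\[
(1+C_1h^k)^{-1}d_M(p,q)\le d_{\hat M}(\Phi(p),\Phi(q))\le(1+C_1h^k)\,d_M(p,q).
\]
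\end{thm}

The proof is given in Section \ref{sec:glue}. A bandwidth satisfying \eqref{eq:h} exists as soon as $\sigma\le c_1\tau$ and
\begin{equation}\label{eq:n}
n\ge CV\tau^{-d/k}\log\frac V{\tau\delta}.
\end{equation}
To compare with \eqref{eq:nsw}, suppose that $M$ is $k$-regular in the unit of length $R$. Then \eqref{eq:n} is of order $V(\tau R^{k-1})^{-d/k}$, times a logarithm. For $k=2$ and $R\asymp\tau$ this is \eqref{eq:nsw}, and in general the gain is a factor $(R/\tau)^{d(1-1/k)}$.

Since $\Phi$ is nearly an isometry, the volume of $M$ and, by the min-max principle, all its Laplace--Beltrami eigenvalues are recovered with relative error $O(h^k)$. By Lemma \ref{lem:geom}(iii), sending each $X_i$ to a nearest point of $\hat M$ sorts the sample correctly into connected components.

\subsection{Optimality}

In the lower bounds, $\sigma=0$ and $\rho\ge2$. The constants $c$, $\tau_0$, $V_0$ and $n_0$ depend only on $d$ and $k$. The first result shows that \eqref{eq:n} is sharp, including its logarithm.

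\begin{thm}\label{thm:threshold}
Let $0<\tau\le\tau_0$, $V\ge V_0$ and $n_0\le n\le cV\tau^{-d/k}\log(V/\tau)$. For each of the following tasks, every estimator fails with probability at least $1/3$ under some law of $\Pk(\tau,V,\rho)$:
\begin{enumerate}
\item[(a)] for any $D>d$, partitioning the sample according to the connected components of $M$;
\item[(b)] for $D=2d+1$, finding the ambient isotopy class of $M$;
\item[(c)] for $d=1$ and $D\ge3$, finding the number of connected components of $M$.
\end{enumerate}
\end{thm}

By (a), the geodesic distances between sample points cannot all be estimated within any finite factor either. The same construction shows that the Hausdorff error in Theorem \ref{thm:main} has the right dependence on $V$ and $\log n$. For $k=2$, the logarithm is due to \cite{KZ}.

\begin{thm}\label{thm:haus}
Let $V\ge V_0$, $n\ge n_0$ and $V\log n\le n$. For every estimator $\check M$, there is a law in $\Pk(1/4,V,\rho)$ under which $d_H(\check M,M)\ge c(V\log n/n)^{k/d}$ with probability at least $1/3$.
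\end{thm}

For fixed $V$ and $\rho$, large enough in terms of $d$ and $k$, the model $\Pk(1/4,V,\rho)$ contains a class to which Theorems 3 and 5 of \cite{AL} apply. They bound the expected error at $Y_1$ from below by a multiple of $n^{-(k-1)/d}$ for the tangent space, and of $n^{-(k-2)/d}$ for the second fundamental form. The corresponding rates of Theorem \ref{thm:main} are therefore optimal up to logarithms. For geodesic distances, the rate $n^{-k/d}$ is the one shown to be minimax for a fixed reach in \cite{ABL}.

\subsection{Below the Threshold}

Without reach the patches can no longer be glued, but they remain informative. Let $\hat T_i$ and $\widehat{II}_i$ be the tangent space and the second fundamental form of $\Theta_i$ at $0$. Let $\tilde M$ be the union of the sets $\Theta(\B_T(h))$ over all patches with score at least $c_0nh^d/V$, where $c_0$ is the constant of Lemma \ref{lem:proba}.

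\begin{thm}\label{thm:noreach}
Let $\sigma=0$ and $h^d=C_0(k+1)V\log n/n$. For $n$ large enough and every law in $\Pk(0,V,\rho)$, we have $d_H(\tilde M,M)\le Ch^k$ with probability at least $1-n^{-k}$, and
\[
\E\,\angle\bigl(\hat T_1,T_{Y_1}M\bigr)\le Ch^{k-1},\qquad
\E\,\bigl\Vert\widehat{II}_1-II^M_{Y_1}\bigr\Vert\le Ch^{\min(k-2,\,k/2)}.
\]
Here $C$ and the minimal $n$ depend only on $d$, $k$, $V$ and $\rho$.
\end{thm}

The inconsistency result of \cite[Theorem 1]{AL} thus comes from prescribing the base point. At a random point, the only price of a vanishing reach is the exponent $k/2$, and this price cannot be avoided.

\begin{thm}\label{thm:elbow}
Let $k\ge3$, $V\ge V_0$, $n\ge n_0$ and $0\le\tau\le cn^{-k/d}$. Then
\[
\inf_{\widehat{II}}\ \sup_{\Pk(\tau,V,\rho)}\E\,\bigl\Vert\widehat{II}-II^M_{Y_1}\bigr\Vert\ge\frac cV\,n^{-\frac k{2d}}.
\]
\end{thm}

The reason is that two sheets with different curvatures can stay within $h^k$ of each other on a strip of width $h^{k/2}$, and a point of this strip cannot be attributed to either of them.

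\section{Conclusion, Prospects}

For random samples of smooth manifolds, the reach should be compared with the estimation error $h^k$ and not with the mesh $h$. Above this threshold, the topology and the geometry are recovered together at the usual rates. Below it, the support and the typical tangent space are still recovered at those rates.

We have not shown that \eqref{eq:n} is necessary for homology alone when $d\ge2$. Our hypotheses differ by small local modifications, which change the diffeomorphism type only for curves, and the homology threshold may well be lower in higher dimension. We also do not know the optimal dependence on $V$ in Theorem \ref{thm:noreach}, nor whether the bound $\rho$ on the density ratio is needed. Finally, the exhaustive search over tuples is practical only for small $d$ and $k$.

\section{Proofs}

\subsection{Upper Bounds}

Unless stated otherwise, $C$, $c$ and the constants in $O(\cdot)$ depend only on $d$, $k$ and $\rho$. We assume that $h$ is smaller than a suitable such constant, which in Theorem \ref{thm:main} is ensured by the choice of $c_1$. Recall that $\sigma\le\eps\le h^2$, and set $m=nh^d/V$.

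We use three classical inequalities. If $R$ is a polynomial of degree less than $k$ on an interval $J$ and $E\subset J$ has length $|E|>0$, the inequalities of Remez and Markov \cite{BE} give
\begin{equation}\label{eq:remez}
\sup_J\norm R\le\Bigl(\frac{4|J|}{|E|}\Bigr)^{k-1}\sup_E\norm R,
\qquad
\sup_J\norm{R'}\le\frac{2k^2}{|J|}\sup_J\norm R.
\end{equation}
If $g$ is $\mathcal C^k$ on a $d$-dimensional ball of radius $s$, Taylor's formula and the equivalence of norms on polynomials give
\begin{equation}\label{eq:interp}
s^j\sup\norm{d^jg}\le C\bigl(\sup\norm g+s^k\sup\norm{d^kg}\bigr),\qquad0\le j\le k.
\end{equation}
All three extend to vector-valued maps by taking scalar products.

For any patch, $\norm{dP}\le Ch$ on $\B_T(10h)$, and all the derivatives of $\Theta$ are bounded there. Hence $\Theta$ is $2$-Lipschitz on $\B_T(10h)$. Within distance $10h$ of the anchor, $W_\Theta$ is $2$-Lipschitz and $dW_\Theta=\pi_T^\perp+O(h)$.

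\subsubsection{Preliminary Results on Patches}

The three lemmas of this section do not use the reach.

\begin{lem}\label{lem:true}
There are $\eta\in(0,1/20]$ and $A_0$, depending only on $d$ and $k$, with the following property. If every geodesic ball of radius $\eta h$ contains some $Y_l$, then every $X_i$ anchors a patch whose tube contains the $\eps$-neighborhood of $\B_M(Y_i,\eta h)$.
\end{lem}

\begin{proof}
In this proof, constants depend only on $d$ and $k$. Let $p=Y_i$ and identify $T_pM$ with $\R^d$. Enumerate the vectors of nonnegative integers with sum less than $k$ as $z_1,\dots,z_r$, starting with $0$ and the canonical basis. These nodes are unisolvent for polynomials of degree less than $k$. Choose $\eta$ so small that, after moving each node by at most $2\eta$, they remain unisolvent with uniformly bounded Lagrange polynomials, and $z_2,\dots,z_{d+1}$ remain uniformly independent.

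Take $i_1=i$ and, for $s\ge2$, a point $Y_{i_s}\in\B_M(\Psi_p(hz_s),\eta h)$. Then $X_{i_s}-X_i=hz_s'+O(h^2)$, where $z_s'\in T_pM$ and $\norm{z_s'-z_s}\le\eta$. It follows that $\dim T=d$ and $\angle(T,T_pM)\le Ch$. Identifying $T$ with $T_pM$ by projection, the interpolation nodes are within $2\eta h$ of the $hz_s$. In particular $P$ exists and is unique.

By the inverse function theorem, $\Gamma_p-p$ is, on a ball of radius $c$, the graph of a map $\tilde F:T\to T^\perp$ with $\tilde F(0)=0$, $\Vert d_0\tilde F\Vert\le Ch$ and $\Vert d^j\tilde F\Vert\le C$ for $j\le k$. Let $P^*$ be its Taylor polynomial of degree $k-1$ at $0$. Every $x$ within $\eps$ of $\B_M(p,2kh)$ satisfies
\[
\norm{\pi_T^\perp(x-X_i)-P^*(\pi_T(x-X_i))}\le C\eps.
\]
This applies to the $X_{i_s}$. Hence $P-P^*$ is $O(\eps)$ at the nodes, and $\Vert d_0^j(P-P^*)\Vert\le Ch^{k-j}$ for all $j<k$. For $A_0$ large enough, the tuple is therefore kept, and the last display shows that its tube contains the stated neighborhood.
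\end{proof}

\begin{lem}\label{lem:proba}
There are $c_0,C_0>0$, depending only on $d$ and $k$, such that if $m\ge C_0\log(n/\delta)$, the following holds with probability at least $1-\delta$.
\begin{enumerate}
\item[(i)] Every geodesic ball of radius $\eta h$ contains at least $c_0m$ of the $Y_l$, and every geodesic ball of radius $6h$ contains at most $Cm$ of them.
\item[(ii)] Every patch with score at least $c_0m$ is \emph{heavy}, meaning that, with $\alpha=c_0/(12\rho)$,
\[
\vol\bigl\{y\in M:\ \dist\bigl(y,\Theta(\B_T(h))\bigr)\le(A_0+1)\eps\bigr\}\ge\alpha h^d.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:geom}(i), $M$ has a geodesic $\eta h/2$-net with at most $CVh^{-d}\le Cn$ points. Apply Chernoff's bounds to the balls of radii $\eta h/2$ and $7h$ around these points, and take a union bound.

(ii) Condition on the $r$ observations that define a patch. If the patch is not heavy, each of the other observations falls in its tube with probability at most $\rho\alpha h^d/V=c_0m/(12n)$. A binomial variable exceeds a level $t$ with probability at most $2^{-t}$ when $t$ is at least six times its mean. Since $r\le c_0m/2$, the score reaches $c_0m$ with probability at most $2^{-c_0m/2}$. There are at most $n^r$ tuples.
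\end{proof}

We call this the \emph{good event}. On it, Lemma \ref{lem:true} shows that each $\Theta_i$ has score at least $c_0m$, so each $\Theta_i$ is heavy. The next lemma converts heaviness into a one-dimensional statement.

\begin{lem}\label{lem:ray}
Let $\Theta$ be a patch and let $N\subset M$ be closed. Assume that Euclidean balls of radius $(A_0+3)\eps$ contain at most $C\eps^d$ of the volume of $N$. Assume also that the points of $N$ within $(A_0+1)\eps$ of $\Theta(\B_T(h))$ have volume at least $\alpha'h^d$. Let
\[
E=\{w\in\B_T(10h):\ \dist(\Theta(w),N)\le(A_0+2)\eps\}.
\]
Then every $w_0\in\B_T(10h)$ is an endpoint of a segment $S\subset\B_T(10h)$ with $|E\cap S|\ge c\alpha'h$.
\end{lem}

\begin{proof}
Take a maximal $\eps$-separated subset $\{w_j\}$ of $\{w\in\B_T(h):\dist(\Theta(w),N)\le(A_0+1)\eps\}$. The balls of radius $(A_0+3)\eps$ around the $\Theta(w_j)$ cover a part of $N$ of volume at least $\alpha'h^d$, so there are at least $c\alpha'(h/\eps)^d$ of them. The balls of radius $\eps/2$ around the $w_j$ do not overlap and are contained in $E$. Thus $E$ has Lebesgue measure at least $c\alpha'h^d$. In polar coordinates around $w_0$, this measure is at most $C(20h)^{d-1}\sup_S|E\cap S|$.
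\end{proof}

\subsubsection{Heavy Patches Follow a Single Sheet}

A patch that cuts across the sheets comes within $O(\eps)$ of $M$ many times. Between two sheets, however, it must move to a distance of order $\tau$ from $M$. Remez's inequality compares the time spent at these two distances on each excursion separately, so the number of sheets plays no role. The argument is in the spirit of the non-divergence estimates of \cite{KM}.

\begin{prop}\label{prop:ghost}
There is $A_1\ge A_0+3$, depending only on $d$, $k$ and $\rho$, such that if $M$ is embedded with reach at least $\tau\ge8A_1\eps$, then every heavy patch satisfies
\[
\dist(\Theta(w),M)\le A_1\eps\qquad\text{for all }w\in\B_T(10h).
\]
\end{prop}

\begin{proof}
Let $t=A_1\eps$, and suppose that $\dist(\Theta(w_0),M)>t$ for some $w_0\in\B_T(10h)$. By Lemma \ref{lem:geom}(iii), Lemma \ref{lem:ray} applies with $N=M$. It provides a segment $S$ issued from $w_0$ with $|S|\le20h$ and $|E\cap S|\ge ch$.

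The set $\{w\in S:\dist(\Theta(w),M)<t\}$ contains $E\cap S$ and is a countable union of disjoint intervals. Let $J$ be the closure of one of them. On $J$ the distance to $M$ is at most $t\le\tau/2$, and it equals $t$ at the endpoint closest to $w_0$. By Lemma \ref{lem:geom}(iii), $\pi_M\circ\Theta$ maps $J$ to a path of length at most $80h<1$. This path is therefore contained in the sheet $\Gamma_p$ of its starting point $p$. Since $W_p$ is $2$-Lipschitz and vanishes on $\Gamma_p$, and since $x-W_p(x)\in M$,
\[
\dist(\Theta(w),M)\le\norm{W_p(\Theta(w))}\le2\dist(\Theta(w),M),\qquad w\in J.
\]
The $k$th derivative of $W_p\circ\Theta$ is bounded by $C$. On $J$, this map is thus within $C\eps$ of a polynomial $R$ of degree less than $k$. We have $\sup_J\norm R\ge(A_1-C)\eps$ and $\sup_{E\cap J}\norm R\le C\eps$, with constants that do not depend on $A_1$. For $A_1\ge2C$, inequality \eqref{eq:remez} yields
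\[
|E\cap J|\le CA_1^{-1/(k-1)}|J|.
\]
Summing over the intervals gives $ch\le20CA_1^{-1/(k-1)}h$, which is false for $A_1$ large enough.
\end{proof}

\begin{lem}\label{lem:compare}
Assume that $\tau\ge8A_1\eps$ and that the good event holds. If $d_M(Y_i,p)\le6h$, then $\angle(T_i,T_pM)\le Ch$ and
\[
\norm{d^j(W_i\circ\Psi_p)}\le Ch^{k-j}\quad\text{on }\B_{T_pM}(h),\qquad0\le j\le k.
\]
\end{lem}

\begin{proof}
Let $w\in\B_{T_i}(10h)$. By Proposition \ref{prop:ghost}, the path that goes straight from $Y_i$ to $X_i$ and then along $\Theta_i$ to $\Theta_i(w)$ stays within $A_1\eps$ of $M$. So $\pi_M(\Theta_i(w))$ is at geodesic distance at most $6h+2(\eps+20h)<1$ from $p$, and lies in $\Gamma_p$. Hence $\norm{W_p\circ\Theta_i}\le2A_1\eps$ on $\B_{T_i}(10h)$, and \eqref{eq:interp} gives $\norm{d_0(W_p\circ\Theta_i)}\le Ch^{k-1}$. Within $O(h)$ of $p$ we have $dW_p=\pi^\perp_{T_pM}+O(h)$. Since $d_0\Theta_i=\mathrm{id}+O(h)$, this proves the bound on the angle.

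Now let $y=\Psi_p(v)$ with $\norm v\le h$. Put $w=\pi_{T_i}(y-X_i)\in\B_{T_i}(10h)$ and $z=y-\Theta_i(w)=W_i(y)$. As $z\in T_i^\perp$,
\[
2A_1\eps\ge\norm{W_p(y)-W_p(\Theta_i(w))}\ge\Vert\pi^\perp_{T_pM}z\Vert-Ch\norm z\ge\norm z/2.
\]
This is the claim for $j=0$. The other cases follow from \eqref{eq:interp}.
\end{proof}

\subsubsection{Upper Bound for Reconstruction}\label{sec:glue}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the good event. In Steps 1 and 2, the constants $C$ do not depend on $A$. We take $A\ge A_1$ large compared with them. We then take $c_1$ so small that $\tau\ge4A^2\eps$ and that $A^2h$ is small. For $p\in M$, consider the open set
\[
U_p=\bigl\{\Psi_p(v)+z:\ v\in T_pM,\ \norm v<h/10,\ z\in T_pM^\perp,\ \norm z<3A\eps\bigr\}.
\]
By Proposition \ref{prop:ghost}, every $x\in\Omega$ is within $2A\eps$ of $M$, so that $x\in U_{\pi_M(x)}$.

\medskip\noindent\emph{Step 1: the weights only see one sheet.}
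Let $I_p=\{i:d_M(Y_i,p)\le6h\}$. Suppose that $\phi_i(x)>0$ for some $x=\Psi_p(v)+z\in U_p$, and put $w=\pi_{T_i}(x-X_i)$. Join in turn $Y_i$, $X_i$, $\Theta_i(w)$, $x$, $\Psi_p(v)$ and $p$. Follow $\Theta_i$ for the second leg, $\Psi_p$ for the last, and segments for the others. This path has length at most $\eps+2h+A^2\eps+3A\eps+h/5\le3h$, and it stays within $2A^2\eps\le\tau/2$ of $M$. By Lemma \ref{lem:geom}(iii), $i\in I_p$.

Conversely, if $i\in I_p$, Lemma \ref{lem:compare} gives
\begin{equation}\label{eq:Wi}
\norm{W_i(x)}\le C\eps+2\norm z\le A^2\eps/2\qquad\text{on }U_p.
\end{equation}
On $U_p$, we therefore have $\phi_i(x)=\phi(\norm{x-X_i}/h)$ for $i\in I_p$, and $\phi_i=0$ for the other indices. The set $I_p$ has at most $Cm$ elements. At least $c_0m$ of them satisfy $d_M(Y_i,p)\le\eta h$, and for those, $\norm{x-X_i}<h/4$ on $U_p$. Thus $\sum_i\phi_i\ge c_0m$ on $U_p$, and
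\[
\sum_i\norm{d^j\chi_i}\le Ch^{-j},\qquad0\le j\le k.
\]
By Lemma \ref{lem:compare}, $Q=\sum_i\chi_i\pi^\perp_{T_i}$ is within $Ch$ of $\pi^\perp_{T_pM}$. Writing $\Pi$ as the Cauchy integral of the resolvent of $Q$ over the circle $|\zeta-1|=1/2$, we see that $\Pi$ is $\mathcal C^\infty$ on $U_p$, with
\[
\Vert\Pi-\pi^\perp_{T_pM}\Vert\le Ch,\qquad\norm{d^j\Pi}\le Ch^{-j}.
\]

\medskip\noindent\emph{Step 2: $\hat M$ is a graph over the sheet.}
The map $\pi^\perp_{T_pM}$ is injective on the range of $\Pi$. On $U_p$, the equation of $\hat M$ is thus equivalent to $H(v,z)=0$, where
\[
H(v,z)=\pi^\perp_{T_pM}\,\Pi(x)\sum_{i\in I_p}\chi_i(x)W_i(x),\qquad x=\Psi_p(v)+z.
\]
By \eqref{eq:Wi}, $\norm{H(v,0)}\le C\eps$. In $\partial_zH$, the terms where the derivative falls on $\Pi$ or $\chi_i$ are $O(A\eps/h)$. In the remaining term, $dW_i=\pi^\perp_{T_pM}+O(h)$. Hence
\[
\norm{\partial_zH-\mathrm{id}}\le CAh\le1/2.
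\]
So $z\mapsto z-H(v,z)$ is a contraction, and $H(v,\cdot)$ has exactly one zero $u_p(v)$ in the ball $\norm z<3A\eps$. It satisfies $\norm{u_p(v)}\le2C\eps$. The corresponding point $x$ belongs to $\Omega$: for any $i$ with $d_M(Y_i,p)\le\eta h$, we have $\norm{x-X_i}<h/4$, and $\norm{W_i(x)}\le5C\eps<A\eps$ by \eqref{eq:Wi}. We have shown that
\[
\hat M\cap U_p=\{\Psi_p(v)+u_p(v):\ \norm v<h/10\}.
\]
As a function of $x$, $H$ is a $\mathcal C^\infty$ submersion. Therefore $\hat M$ is a $\mathcal C^\infty$ submanifold of dimension $d$.

\medskip\noindent\emph{Step 3: derivatives.}
From now on $A$ is fixed, and constants may depend on it. Consider $\tilde H(\tilde v,\tilde z)=\eps^{-1}H(h\tilde v,\eps\tilde z)$. The derivatives of $x$ with respect to $(\tilde v,\tilde z)$, of orders $1$ to $k$, are $O(h)$. By Step 1, the derivatives of $\Pi$, and the sums over $i$ of the norms of those of $\chi_i$, are bounded in these variables. The same holds for
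\[
\eps^{-1}W_i(x)=\eps^{-1}W_i(\Psi_p(h\tilde v))+\int_0^1d_{\Psi_p(h\tilde v)+s\eps\tilde z}W_i\,(\tilde z)\,ds,
\]
by Lemma \ref{lem:compare} for the first term, and because $W_i$ is a polynomial with bounded derivatives for the second. Thus $\tilde H$ has bounded derivatives up to order $k$, and $\norm{(\partial_{\tilde z}\tilde H)^{-1}}\le2$. Implicit differentiation gives
\[
\norm{d^ju_p}\le Ch^{k-j},\qquad0\le j\le k.
\]
Set $\Phi(p)=p+u_p(0)$. We have $W_p\circ(\Psi_p+u_p)=u_p$. Lemma \ref{lem:jets} in the Appendix, applied to $\Psi_p+u_p$ at $0$, gives the bounds on tangent spaces and second fundamental forms.

\medskip\noindent\emph{Step 4: topology and metric.}
If $x\in\hat M$ and $p=\pi_M(x)$, then $x$ is a point of $U_p$ with $v=0$, so $x=\Phi(p)$. Conversely, $\pi_M(\Phi(p))=p$ by \cite[Theorem 4.8]{Fed}. Hence $\pi_M:\hat M\to M$ is a bijection with inverse $\Phi$.

The map $\pi_M$ is $\mathcal C^1$, and $d_x\pi_M=(\mathrm{id}-L)^{-1}\pi_{T_pM}$, where $\langle La,b\rangle=\langle II^M_p(a,b),x-p\rangle$ on $T_pM$ \cite{LS}. Here $\norm L\le C\eps$. For a unit vector $a\in T_x\hat M$, we have $1-Ch^{2k-2}\le\norm{\pi_{T_pM}a}\le1$. Since $2k-2\ge k$, all the singular values of $d_x\pi_M$ on $T_x\hat M$ are $1+O(h^k)$. So $\Phi$ is a diffeomorphism, $\hat M$ is compact, and the bound on geodesic distances follows.

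Finally, for $s\in[0,1]$, consider
\[
x\longmapsto x+s\,\phi\bigl(2\dist(x,M)/\tau\bigr)\bigl(\Phi(\pi_M(x))-\pi_M(x)\bigr),
\]
extended by the identity where $\dist(x,M)\ge\tau/2$. On each normal disc of radius $\tau/2$, it differs from the identity by a map that vanishes on the boundary and has Lipschitz constant $O(\eps/\tau)$. After decreasing $c_1$ if necessary, it is a diffeomorphism of each such disc. These maps form an ambient isotopy that carries $M$ to $\hat M$.
\end{proof}

\subsubsection{Upper Bounds without Reach}

\begin{proof}[Proof of Theorem \ref{thm:noreach}]
Constants may now depend on $V$. We work on the good event with $\delta=n^{-k}$. Its complement contributes $O(h^k)$ to the expectations, because both losses are bounded. Cover $M$ by $K\le C$ balls $M_l=\B_M(p_l,1/8)$.

Let $\Theta$ be a heavy patch. Some $M_l$ carries at least $\alpha h^d/K$ of the volume in Lemma \ref{lem:proba}(ii). Since $M_l$ is part of a single graph, Lemma \ref{lem:ray} applies with $N=M_l$. The set $\Theta(\B_T(10h))$ is within $1/4$ of $p_l$, and $\norm{W_{p_l}\circ\Theta}\le C\eps$ on $E$. On the segment $S$ issued from any $w_0$, we approximate $W_{p_l}\circ\Theta$ by a Taylor polynomial and apply \eqref{eq:remez}. This gives $\norm{W_{p_l}(\Theta(w_0))}\le C\eps$. By \eqref{eq:interp},
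\begin{equation}\label{eq:somesheet}
\norm{d^j(W_{p_l}\circ\Theta)}\le Ch^{k-j}\quad\text{on }\B_T(10h),\qquad0\le j\le k.
\end{equation}
In particular, $\tilde M$ is within $C\eps$ of $M$. Conversely, every $y\in M$ lies in some $\B_M(Y_i,\eta h)$, hence in the tube of the patch given by Lemma \ref{lem:true}, whose score is at least $c_0m$. This proves the Hausdorff bound.

The sheet $l$ that satisfies \eqref{eq:somesheet} for $\Theta_1$ need not be that of $Y_1$. Extend $W_{p_l}$ to $\R^D$ by multiplying $F_{p_l}(v)$ by $\phi(\norm v)$, which changes nothing near $X_1$. The maps $g_{l,l'}=W_{p_l}\circ\Psi_{p_{l'}}$ are deterministic and have bounded derivatives of orders $1$ to $k$. Write $Y_1=\Psi_{p_{l'}}(u)$ with $Y_1\in M_{l'}$. Since $\Theta_1(0)=Y_1$, we have $\norm{g_{l,l'}(u)}\le C\eps$.

Apply Lemma \ref{lem:jets}, with $p=p_l$, to $\Theta_1$ at $0$ and to $\Psi_{p_{l'}}$ at $u$. Both are compared with the same point of $\Gamma_{p_l}$, so that
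\begin{align*}
\angle(\hat T_1,T_{Y_1}M)&\le Ch^{k-1}+\norm{d_ug_{l,l'}},\\
\Vert\widehat{II}_1-II^M_{Y_1}\Vert&\le C\bigl(h^{k-2}+\norm{d_ug_{l,l'}}+\norm{d^2_ug_{l,l'}}\bigr).
\end{align*}
The law of $Y_1$ has a bounded density in each chart. The expected losses are therefore at most $Ch^{k-1}$ and $Ch^{k-2}$, plus $C$ times the sum over $(l,l')$ of the integrals of these derivatives over $\{\norm{g_{l,l'}}\le C\eps\}$. Lemma \ref{lem:sublevel} in the Appendix, with $h$ replaced by $C^{1/k}h$, concludes the proof. (For $k=2$, the curvature bound is trivial.)
\end{proof}

\subsection{Minimax Lower Bounds}

\subsubsection{Construction of the Hypotheses}

In this section constants depend only on $d$ and $k$. Write $\R^D=\R^d\times\R^{D-d}$, and let $e$ be a unit vector of the second factor. In $\R^d\times\R e$, fix a convex body $\mathcal K\subset\R^d\times\R_-e$ whose boundary is smooth and contains $\B_{\R^d}(1)\times\{0\}$. For a gap $0<g\le1$, let $\Sigma$ be the boundary of $R\mathcal K$, and let $\Sigma'$ be its outer parallel hypersurface at distance $g$. Choose $R$ so that $\vol(\Sigma\cup\Sigma')=V/2$. Then $R^d\asymp V$.

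The set $\Sigma\cup\Sigma'$ contains the two flat discs $\B_{\R^d}(R)\times\{0,ge\}$. We replace them by the graphs of smooth maps $b_0,b_1:\B_{\R^d}(R)\to\R^{D-d}$ such that $\{b_0,b_1\}=\{0,ge\}$ outside $\B_{\R^d}(R/2)$, and
\begin{equation}\label{eq:b}
\norm{b_1-b_0}\ge g,\qquad\norm{b_i}\le2,\qquad\norm{d^jb_i}\le\kappa_0\quad(1\le j\le k).
\end{equation}
The law of $Y$ has density $2/V$ on the unmodified part. On each graph, its horizontal coordinate $x\in\R^d$ has density $2/V$.

If $\kappa_0$ is small and $V\ge V_0$, this law belongs to $\Pk(g/4,V,2)$. Indeed, the manifold is locally a graph with small derivatives up to order $k$, so it is $k$-regular, and the density lies between $1/V$ and $2/V$. Points on the two different graphs are at least $g/2$ apart, because the slopes are small, and $\dist(\Sigma,\Sigma')=g$. Any other two points at geodesic distance at least $1$ are at least $1/2$ apart. Lemma \ref{lem:geom}(ii) then bounds the reach.

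For $h\le1$, consider the cubes of side $h$ centered at the points $x_j\in h\mathbb Z^d$ and contained in $\B_{\R^d}(R/2)$. We call them \emph{cells}, and the \emph{core} of a cell is the concentric cube of side $h/2$. A sample point is \emph{over} a cell if it lies on one of the two graphs and its horizontal coordinate is in the cell. This has probability $q=4h^d/V$, and the number $N$ of cells is at least $c/q$. Fix a smooth $\varphi:\R^d\to[0,1]$, compactly supported in $(-1/2,1/2)^d$ and equal to $1$ on $[-1/4,1/4]^d$. Put $\varphi_j(x)=\varphi((x-x_j)/h)$.

We will draw $b_0$ and $b_1$ at random, and bound the worst-case risk from below by the average risk. Below, $\kappa$ is a constant small enough for \eqref{eq:b} to hold.

\subsubsection{Lower Bounds for Reconstruction}

Let $\theta_1,\dots,\theta_N$ be independent fair bits. If $q$ is small and $n\le\frac14q^{-1}\log(1/q)$, then
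\begin{equation}\label{eq:empty}
\text{with probability at least $2/3$, some cell has no sample point over it.}
\end{equation}
Indeed, the number $Z$ of such empty cells has mean $N(1-q)^n\ge cq^{-1/2}$. Since $1-2q\le(1-q)^2$, we have $\E Z^2\le\E Z+(\E Z)^2$. It remains to use $\mathbb P(Z>0)\ge(\E Z)^2/\E Z^2$.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Take $g=4\tau$ and $h=(g/\kappa)^{1/k}$. Then $q\asymp\tau^{d/k}/V$ is small, and the assumption on $n$ implies $n\le\frac14q^{-1}\log(1/q)$.

\medskip\noindent(b) Let $\omega$ be a smooth map from $[-1/2,1/2]^d$ to the unit sphere of $\R^{d+1}$ that equals $e$ near the boundary and takes the value $-e$ at exactly one point, which is regular. Take $b_0=0$. Let $b_1(x)=g\,\omega((x-x_j)/h)$ on the cells with $\theta_j=1$, and $b_1=ge$ elsewhere.

The component $\Sigma$ bounds $R\mathcal K$. The other component meets $R\mathcal K$ transversally, exactly once over each cell with $\theta_j=1$. Their linking number modulo $2$, which is an invariant of ambient isotopy, is therefore the parity of $\sum_j\theta_j$. Given the sample, the bit of an empty cell is fair and independent of the other bits. On the event \eqref{eq:empty}, any guess of the parity is thus wrong with conditional probability $1/2$.

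\medskip\noindent(c) Let $\omega$ be a smooth path on $[-1/2,1/2]$ in the unit sphere of $\R^{D-1}$ that equals $e$ near $-1/2$ and $-e$ near $1/2$. Over each cell with $\theta_j=1$, replace the two strands by the graphs of $\frac g2\bigl(e\pm\omega((x-x_j)/h)\bigr)$. This exchanges the strands and leaves their union unchanged outside the cell. The curve has two components if $\sum_j\theta_j$ is even and one otherwise. We conclude as in (b).

\medskip\noindent(a) Take $b_0=g\sum_j\theta_j\varphi_je$ and $b_1=b_0+ge$. Call a cell \emph{ambiguous} if exactly one sample point is over it, and this point is of the form $(x,ge)$ with $x$ in the core. Then either $\theta_j=1$ and the point is on the inner component, or $\theta_j=0$ and it is on the outer one. Given the sample and the components of all the other points, these two cases are equally likely. So if some cell is ambiguous, any partition is wrong with conditional probability at least $1/2$.

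Let $q'=2^{-d-1}q$. A given cell is ambiguous with probability $nq'(1-q)^{n-1}$, and two given cells are with probability $n(n-1)q'^2(1-2q)^{n-2}$. The number $Z$ of ambiguous cells therefore satisfies
\[
\E Z\ge cne^{-2nq}\ge c'\min(n,q^{-1/2}),\qquad\E Z^2\le\E Z+(1-q)^{-2}(\E Z)^2.
\]
Hence $\mathbb P(Z>0)\ge2/3$ when $n\ge n_0$ and $q$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:haus}]
Take $g=1$ and $h^d=V\log n/(32n)$, so that $q=\log n/(8n)$ and \eqref{eq:empty} holds. Let $b_0=\kappa h^k\sum_j\theta_j\varphi_je$ and $b_1=b_0+e$. Flipping one bit moves the manifold by at least $\kappa h^k/2$ in Hausdorff distance. When some cell is empty, any estimator thus makes an error of at least $\kappa h^k/4$ with conditional probability at least $1/2$.
\end{proof}

\subsubsection{Lower Bound for Curvature Estimation}

\begin{proof}[Proof of Theorem \ref{thm:elbow}]
Take $h=n^{-1/d}$ and $g=\kappa h^k$, and write $x^{(1)}$ for the first coordinate of $x$. We only use the cells centered in $\{x^{(1)}=0\}\cap\B_{\R^d}(1/2)$. There are at least $ch^{1-d}$ of them. With $\theta_j$ independent and uniform on $[0,4g]$, set
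\[
b_0=\sum_j\theta_j\varphi_je,\qquad b_1=b_0+\Bigl(g+\kappa\,\phi(\norm x/2)\,(x^{(1)})^2\Bigr)e.
\]
These laws belong to $\Pk(\tau,V,\rho)$ for all $\tau\le g/4$.

Consider the event that $Y_1$ is over one of these cells, that its horizontal coordinate $x$ is in the core and satisfies $|x^{(1)}|\le h^{k/2}$, and that no other sample point is over this cell. Since $k\ge3$, we have $h^{k/2}\le h/4$ for $n\ge n_0$. The event therefore has probability at least $cV^{-1}h^{k/2}(1-q)^{n-1}\ge c'V^{-1}h^{k/2}$.

Condition on this event, on $x$ and on $Y_2,\dots,Y_n$. The variable $\theta_j$ of the cell is still uniform, and $Y_1$ is on either graph with probability $1/2$. On the lower graph, $II^M_{Y_1}=0$ and the height of $Y_1$ is uniform on $[0,4g]$. On the upper graph, $\Vert II^M_{Y_1}\Vert\ge\kappa$ and the height is uniform on $[s,s+4g]$, where $s=g+\kappa(x^{(1)})^2\le2g$. These two laws have at least half of their mass in common. By the triangle inequality, the conditional risk of any estimator is at least $\kappa/4$.
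\end{proof}

\appendix
\section{Appendix: Geometric and Analytic Lemmas}

\subsection{Proof of Lemma \ref{lem:geom}}

(i) The map $\Psi_p$ is $\sqrt2$-Lipschitz, which gives the first inclusion. As long as a path issued from $p$ stays in $\Gamma_p$, its coordinate $v$ has norm at most its length. A path of length less than $1$ therefore cannot leave $\Gamma_p$, which gives the second inclusion. The covering bound follows by taking a maximal $s$-separated set.

(ii) If $d_M(p,q)<1$, then $q=\Psi_p(v)$ and $\Vert\pi^\perp_{T_pM}(q-p)\Vert\le\norm v^2/2\le\norm{q-p}^2/2$. Otherwise, $\Vert\pi^\perp_{T_pM}(q-p)\Vert\le\norm{q-p}^2/\beta$. In both cases, distinct points have distinct images. By \cite[Theorem 4.18]{Fed}, the reach is at least $t$ if and only if $\Vert\pi^\perp_{T_pM}(q-p)\Vert\le\norm{q-p}^2/(2t)$ for all $p,q\in M$.

(iii) The projection $\pi_M$ is $2$-Lipschitz within distance $\tau/2$ of $M$ \cite[Theorem 4.8]{Fed}. Projecting segments, we see that any two points of $M$ in a ball of radius $s\le\tau/8$ are at geodesic distance at most $4s$. We conclude by (i). \qed

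\subsection{Comparison of Tangent Spaces and Curvatures}

\begin{lem}\label{lem:jets}
Let $\Theta$ be a $\mathcal C^2$ map from a $d$-dimensional Euclidean space to $\R^D$, defined near $w$. Assume that the singular values of $d_w\Theta$ lie in $[1,2]$ and that $\norm{d^2_w\Theta}\le B$. Let $p\in M$ be such that $v=\pi_{T_pM}(\Theta(w)-p)$ has norm less than $1$, and put $g=W_p\circ\Theta$. Denote by $(T,II)$ and $(T',II')$ the tangent spaces and second fundamental forms of $\Theta$ at $w$ and of $\Psi_p$ at $v$. Then
\[
\angle(T,T')\le\norm{d_wg},\qquad\norm{II-II'}\le C_B\bigl(\norm{d_wg}+\norm{d_w^2g}\bigr).
\]
\end{lem}

\begin{proof}
Write $g=\Theta-\Psi_p\circ\lambda$, where $\lambda=\pi_{T_pM}(\Theta-p)$. The projection $\pi^\perp_{T'}$ annihilates the range of $d_v\Psi_p$.Differentiating once gives $\pi^\perp_{T'}\,d\Theta=\pi^\perp_{T'}\,dg$, which is the first bound. Differentiating twice, and using $d\Psi_p\,d\lambda=d\Theta-dg$, gives
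\[
\pi^\perp_{T'}\,d^2g(a,b)=\pi^\perp_{T'}\,d^2\Theta(a,b)-II'\bigl((d\Theta-dg)a,(d\Theta-dg)b\bigr).
\]
On the other hand, $II(d\Theta\,a,d\Theta\,b)=\pi_T^\perp\,d^2\Theta(a,b)$. Since $\norm{II'}\le1$ and $\norm{dg}\le4$, the second bound follows for vectors of $T$. Replacing $\pi_{T'}$ by $\pi_T$ in the arguments of $II'$ costs $O(\angle(T,T'))$, so the bound extends to $\R^D$.
\end{proof}

\subsection{Derivatives on Sublevel Sets}

\begin{lem}\label{lem:sublevel}
Let $g:\B_{\R^d}(1)\to\R^D$ satisfy $\norm{d^jg}\le B$ for $1\le j\le k$. Let $0<h\le1$ and $E=\{\norm g\le h^k\}$. Then, with $C$ depending only on $d$, $k$ and $B$,
\[
\int_E\norm{dg}\le Ch^{k-1},\qquad\text{and, if }k\ge3,\qquad\int_E\norm{d^2g}\le Ch^{\min(k-2,\,k/2)}.
\]
\end{lem}

\begin{proof}
By polarization, both integrands are controlled by directional derivatives along finitely many fixed directions. By Fubini's theorem, we may assume that $g$ is defined on an interval of length at most $2$. Cut it into consecutive intervals $I$ of length $h$, the last one being possibly shorter.

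On $I$, let $R$ be a Taylor polynomial of $g$ of degree $k-1$, so that $\Vert g^{(j)}-R^{(j)}\Vert\le Ch^{k-j}$. The set $E\cap I$ is contained in $\{\norm R\le Ch^k\}\cap I$, which is a union of at most $k$ intervals because $\norm R^2$ is a polynomial. On one of them, of length $\ell$, Markov's inequality gives $\norm{R'}\le Ch^k/\ell$ and $\norm{R''}\le Ch^k/\ell^2$. Hence $\int_{E\cap I}\norm{g'}\le Ch^k$, and summing over the $O(1/h)$ intervals proves the first bound.

Let $S_I=\sup_I\norm{g''}$. We also have $\norm{R''}\le S_I+Ch^{k-2}$ on $I$. Taking the geometric mean of the two bounds on $R''$, we obtain
\[
\int_{E\cap I}\norm{g''}\le C\bigl(h^{k/2}S_I^{1/2}+h^{k-1}\bigr).
\]
It remains to show that the sum of $S_I^{1/2}$ over the intervals that meet $E$ is at most $C\max(1,h^{k/2-2})$.

We treat the intervals of even and odd rank separately, so that points $t_I\in E\cap I$ are $h$-separated. Group these intervals into consecutive blocks of $k$. Fewer than $k$ are left over, and they contribute $O(1)$. Consider a block whose convex hull has length $s\ge h$. The divided differences of $g$ of order $j<k$ at its points $t_I$ are $O(h^{k-j})$, hence $O(s^{k-j})$. For every unit vector $a$, the $j$th derivative of $\langle a,g\rangle$ is thus $O(s^{k-j})$ at some point of the hull. By descending induction from $j=k$, it is $O(s^{k-j})$ on the whole hull. Therefore $S_I\le Cs^{k-2}$ in this block. The hulls are disjoint, so their lengths $s\in[h,2]$ add up to at most $2$, and
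\[
\sum s^{k/2-1}=\sum s\cdot s^{k/2-2}\le C\max(1,h^{k/2-2}).\qedhere
\]
\end{proof}

\end{document}
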